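# A screened time-splitting spectral method for spin-orbit coupled spin-1 condensates, with error independent of the density interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We present an explicit scheme for the real-time coupled Gross-Pitaevskii equations (CGPEs) of a spin-1 Bose-Einstein condensate with anisotropic spin-orbit (SO) coupling in one, two and three dimensions. The FORTRESS scheme and its higher-order successors are unstable at a fixed time step $\tau$ when the density coupling $c_0$ is large. We remove this restriction by screening the density interaction over the distance that sound travels in one step. The new scheme is symplectic, time reversible and norm conserving, and needs one extra real FFT pair per step. For smooth, vacuum-free solutions without fast sound waves, we prove a fully discrete $H^1$ error bound $C\tau^2$. Neither $C$ nor the admissible step depends on $c_0\in[1,\infty]$. We also prove that every smooth spin texture gives rise to such solutions.

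**METHOD SUMMARY**

*Nature of problem:* Dynamics of SO-coupled spin-1 condensates with strong density interaction.

*Solution method:* Symmetric splitting into two exact flows, with $c_0$ replaced by the Fourier multiplier $c_0/(1+\beta\tau^2c_0|k|^2)$.

*Restrictions:* The uniform bound concerns a periodic box and a density bounded away from zero. The results are analytical, and no simulations are reported.

## 1. Introduction

The mean-field theory of spin-1 condensates [1] contains a density coupling $c_0$ and a spin coupling $c_2$. In the alkali gases $c_0$ is much the larger, by a factor of about 200 for $^{87}$Rb. Sound is therefore much faster than spin motion, and spin textures evolve in a nearly incompressible fluid [2]. Synthetic SO coupling [3] and box traps [4] are both available in experiments.

Kaur, Roy and Gautam [5] solved the SO-coupled CGPEs with a first-order, four-term splitting, implemented in the package FORTRESS. More accurate splittings are known. Symes, McLachlan and Blakie [6] integrated the spin-1 nonlinear flow exactly and obtained symplectic methods of orders two and four. Chen, Yuan and Zhang [7] gave an exact two-term splitting with SO coupling. Recent work treats rotating spin-2 condensates [8] and commutator-corrected splittings for mixtures [9].

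All these methods have to resolve the sound waves, even when the solution contains none. Section 3.3 shows that the cost of stability then grows at least like $\sqrt{c_0}$, whatever the order. Our aim is a splitting whose cost at given accuracy is independent of $c_0$. We know of no earlier scheme for the CGPEs with a proved error bound of this kind.

The screening is adapted from the pressure regularization that Frank, Reich, Staniforth, White and Wood [10] analysed for the linearized shallow-water equations. Mach-uniform schemes for classical fluids, usually semi-implicit, are reviewed in [11]. Our proofs draw on the modulated energy method [12], the staggered energy of the leapfrog scheme, and the theory of singular limits [13]. At $c_0=\infty$ the CGPEs become a spin-1 version of the incompressible Schrödinger flow of Chern et al. [14], and the error bound covers this case too.

Section 2 introduces the equations. Section 3 describes the method and states the results. Section 4 proves the error bound, and Section 5 constructs the solutions to which it applies.

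## 2. Coupled Gross-Pitaevskii equations with SO coupling

On the box $(\mathbb R/L\mathbb Z)^d$, $d\le3$, the dimensionless CGPEs for $\psi=(\psi_1,\psi_0,\psi_{-1})^T$ are

$$
i\partial_t\psi=A\psi+(V_{\rm ext}+c_0\rho+c_2F\cdot\Sigma)\psi,\qquad
A=-\tfrac12\Delta-i\sum_{j\le d}\gamma_j\Sigma_j\partial_j. \tag{1}
$$

Here $\Sigma_j$ are the spin-1 matrices, $\rho=|\psi|^2$ and $F=\psi^\dagger\Sigma\psi$. These are the equations of [5], up to a factor 2 in the unit of time. We write $\langle u,v\rangle$ for the spatial average of $u^\dagger v$, and $\|\cdot\|$ for its norm.

### 2.1. Conservation of the density

With the current $J(\psi)=\operatorname{Im}(\psi^\dagger\nabla\psi)+(\gamma_j\psi^\dagger\Sigma_j\psi)_{j\le d}$, we have

$$
\partial_t\rho=2\operatorname{Im}(\psi^\dagger A\psi)=-\operatorname{div}J(\psi),\qquad
J(ae^{i\theta}\psi)=a^2\big(J(\psi)+\rho\nabla\theta\big) \tag{2}
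$$

for real functions $a$ and $\theta$.

### 2.2. Pressure formulation

Write $V_{\rm ext}=V-c_0\rho_{\rm TF}+\text{const}$, where $V$ and the Thomas-Fermi profile $\rho_{\rm TF}>0$ are smooth and $\langle1,\rho_{\rm TF}\rangle=\langle1,\rho\rangle$. The potential may thus be of size $c_0$. Put $\varepsilon=1/c_0$ and $U(\psi)=V+c_2F\cdot\Sigma$. Up to a global phase, (1) becomes

$$
i\partial_t\psi=A\psi+(P+U(\psi))\psi,\qquad \rho=\rho_{\rm TF}+\varepsilon P,\qquad\langle1,P\rangle=0. \tag{3}
$$

For $\varepsilon=0$, the pressure $P$ is the Lagrange multiplier of the constraint $\rho=\rho_{\rm TF}$.

We call a solution *slow* if, on $0\le t\le T$,

$$
\|\psi\|_{C^m_{t,x}}+\|P\|_{C^m_{t,x}}\le B,\qquad B^{-1}\le\rho\le\beta, \tag{H$_m$}
$$

with constants independent of $\varepsilon$.

## 3. Numerical methods

### 3.1. Discretization scheme

We use Fourier collocation with an even number of points per direction and mesh size $h$. The largest wave number is $k_{\max}=\pi\sqrt d/h$, and $t_n=n\tau$. On the grid, averages are grid averages and $A$ is the multiplier $|k|^2/2+\sum_j\gamma_jk_j\Sigma_j$. Define

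$$
\langle k\rangle=\max(|k|,2\pi/L),\qquad\|v\|_s^2=\sum_k\langle k\rangle^{2s}|\hat v_k|^2 .
$$

The same notation is used in the continuum.

### 3.2. Solution of the CGPEs

Let $\beta$ be an upper bound for the density, as in (H$_m$). The *screened interaction* is the multiplier

$$
G=\frac1{\varepsilon+\beta\tau^2\langle k\rangle^2},\qquad\|r\|_G^2:=\langle r,Gr\rangle. \tag{4}
$$

Its value at $k=0$ affects only the global phase. The equation $i\partial_s\phi=[G(|\phi|^2-\rho_{\rm TF})+U(\phi)]\phi$ preserves $|\phi|^2$ and $F$ at every point, as in [6]. Its exact flow is therefore

$$
\mathcal N_s\phi=\exp\!\big(-is[G(|\phi|^2-\rho_{\rm TF})+U(\phi)]\big)\phi .
$$

With $R=e^{-i\tau A}$, the scheme is

$$
\phi^{n+1}=\mathcal N_{\tau/2}\,R\,\mathcal N_{\tau/2}\,\phi^n,\qquad
\phi^0=\Big(1-\beta\tau^2\frac{\Delta P(0)}{\rho(0)}\Big)^{1/2}\psi(0). \tag{5}
$$

The factor in $\phi^0$ makes the screened pressure $P^n=G(|\phi^n|^2-\rho_{\rm TF})$ start from the correct value. For $\varepsilon>0$, $P(0)$ is read off from $\rho(0)$. For $\varepsilon=0$, it solves the Poisson equation given by (17) with $j=0$.

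Both exponentials are evaluated with

$$
e^{-ia\cdot\Sigma}=I-i\frac{\sin|a|}{|a|}\,a\cdot\Sigma+\frac{\cos|a|-1}{|a|^2}(a\cdot\Sigma)^2 .
$$

After adjacent half steps are merged, a step needs the three complex FFT pairs used in [5] and one real pair for $G$.

The scheme is a symmetric composition of exact Hamiltonian flows, so it is symplectic and time reversible. It conserves the norm, and also the magnetization when $\gamma_x=\gamma_y=0$. For fixed $c_0$ we have $(G-c_0)f=O(\tau^2)$ on smooth $f$, so the screening does not lower the order of consistency.

### 3.3. Step restriction without screening

Take $V=0$, $\rho_{\rm TF}=1$ and the stationary state $\chi=(1,0,-1)^T/\sqrt2$. Let $k>0$ be a grid wave number along $x$ with $\xi=\tau k^2/2\le\pi/2$. The following is a version of classical stability arguments [15,16].

**Proposition 1.** *Let $G=c_0$.*

*(a) The Lie and Strang splittings, and the scheme of [5], are linearly unstable at $\chi$ if $\tau c_0\tan(\xi/2)>1$.*

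*(b) Every consistent composition with real weights and $s$ nonlinear stages is linearly unstable at $\chi$ for all large $c_0$. If it is stable for all couplings in $[0,c_0]$, then*

$$
s/\tau\ge k\sqrt{c_0/2\pi}.
$$

*Proof.* Since $\Sigma_x\chi=0$ and $F(\chi)=0$, the functions $z(x)\chi$ are invariant under every substep, including those of [5]. On them the problem is scalar.

Linearize with $z=1+(a+ib)\cos kx$. A linear stage rotates $(a,b)$, and the angles add up to $\xi$. A nonlinear stage of weight $w_j$ maps $b$ to $b-2w_j\tau c_0a$. The amplification matrix has determinant one. Its half-trace $p$ is a polynomial of degree at most $s$ in $\tau c_0$, with $p(0)=\cos\xi$ and $p'(0)=-\sin\xi\ne0$. Stability requires $|p|\le1$.

In case (a), $p=\cos\xi-\tau c_0\sin\xi$, which gives the claim. In case (b), $p$ is nonconstant and hence unbounded. If $|p|\le1$ on $[0,\tau c_0]$, Markov's inequality gives $\tau c_0\sin\xi\le2s^2$. Now use $\sin\xi\ge\tau k^2/\pi$. ∎

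The commutator corrections of [9] are quadratic in $c_0$ in this example, so (b) holds for them with $2s$ in place of $s$.

### 3.4. Main results

**Theorem 1.** *For each $\sigma>2$ there is an integer $m$ with the following property. Let $(\psi,P)$ solve (3) with $0\le\varepsilon\le1$ and satisfy (H$_m$). There are $C,\tau_0>0$, depending only on $\sigma,B,\beta,T,L,V,\rho_{\rm TF},\gamma$ and $c_2$, such that if*

$$
\tau\le\tau_0,\qquad h^\sigma\le\tau\le3/k_{\max}^2, \tag{6}
$$

*then the scheme (5) satisfies*

$$
\|\phi^n-\psi(t_n)\|_1+\tau\|P^n-P(t_n)\|_1\le C\tau^2\qquad(t_n\le T).
$$

*If $\phi^0$ is replaced by a grid function $\tilde\phi^0$ of the same norm with*

$$
\delta:=\|\tilde\phi^0-\phi^0\|_1+\big\||\tilde\phi^0|^2-|\phi^0|^2\big\|_G\le\tau^{3/2},
$$

*the bound holds with right-hand side $C(\tau^2+\delta)$.*

The freedom in $\sigma$ expresses spectral accuracy in space. The upper bound in (6) is the usual kinetic condition [6,15] and does not involve $c_0$. The choices $\Delta t=0.1\Delta x^2$ (1D) and $\Delta t=0.05\Delta x\Delta y$ (2D) in [5] both give $\tau k_{\max}^2\approx2$.

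Thus $O(\mathrm{tol}^{-1/2})$ steps give accuracy $\mathrm{tol}$ for every $c_0$, in contrast with Proposition 1.

To see that slow solutions are plentiful, take any smooth field $\mathbf n$ of unit spinors. By (2), one Poisson equation determines a phase $\theta_0$ such that $\chi=\sqrt{\rho_{\rm TF}}\,e^{i\theta_0}\mathbf n$ satisfies $\operatorname{div}J(\chi)=0$.

**Theorem 2.** *For every such $\chi$, every $m$ and every $\beta>\max\rho_{\rm TF}$, there are $T,B,\varepsilon_0>0$ with the following property. For each $\varepsilon\in[0,\varepsilon_0]$, Eq. (3) has a solution that satisfies (H$_m$), with $\psi(0)=\chi+O(\varepsilon)$ in every $C^k$.*

## 4. Details of the error analysis

Throughout this section, constants are independent of $\varepsilon,\tau,h$ and $n$. The symbol $o(1)$ refers to $\tau\to0$ under (6), which forces $h\to0$.

### 4.1. Inequalities on the grid

Put $[f]_j=\sum_k\langle k\rangle^j|\hat f_k|$. We write $f=O_s(a)$ for $\|f\|_s\le Ca$, and $f=O_*(a)$ for $[f]_5\le Ca$. With wave vectors added modulo the grid, $|\langle k+l\rangle-\langle k\rangle|\le|l|$. For $s=\pm1$ we have

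$$
\begin{gathered}
\|fv\|_s\le C[f]_1\|v\|_s,\qquad
\|vw\|_s\le C\tau^{-1/4}\|v\|_1\|w\|_s,\\
\|f^\dagger v\|_{-1}\le\max|f|\,\|v\|_{-1}+C[f]_2\|v\|_{-2}.
\end{gathered}\tag{7}
$$

The first bound is Young's convolution inequality. The second also uses $[v]_0\le Ck_{\max}^{1/2}\|v\|_1\le C\tau^{-1/4}\|v\|_1$, and duality for $s=-1$. The third follows by commuting $f$ with $\langle k\rangle^{-1}$, since $|\langle k+l\rangle^{-1}-\langle k\rangle^{-1}|\le C\langle l\rangle^2\langle k\rangle^{-2}$.

The operator $R$ is an isometry in all these Fourier norms, and the symbols give

$$
\begin{gathered}
\|(R^{\pm1}-1)v\|_{s-2}\le C\tau\|v\|_s\quad(s\in\mathbb R),\qquad
\varepsilon^{1/2}\|Gr\|\le\|r\|_G,\\
\tau\sqrt\beta\,\|Gr\|_1\le\|r\|_G\le\frac{\|r\|_{-1}}{\tau\sqrt\beta}.
\end{gathered}\tag{8}
$$

### 4.2. A reference solution

The last inequality in (8) loses a factor $\tau$. We therefore need a reference solution whose density defect is one order smaller than usual.

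**Lemma 1.** *There are grid functions $u^n=\psi(t_n)+O_*(\tau^2)$ with $|u^0|^2=|\phi^0|^2$ such that, for $u^n_\pm=\mathcal N_{\pm\tau/2}u^n$,*

$$
\begin{gathered}
G(|u^n|^2-\rho_{\rm TF})=P(t_n)+O_*(\tau^4),\qquad\|u^n\|^2=\|u^0\|^2+O(\tau^4),\\
u_-^{n+1}-Ru_+^n=O_*(\tau^3),\qquad
D^n:=|u_-^{n+1}|^2-|Ru_+^n|^2=O_*(\tau^4).
\end{gathered}
$$

*Proof.* We work first in the continuum. For a smooth real function $\alpha(t,x)$, set

$$
w=(1-\beta\tau^2\Delta P/\rho)^{1/2}e^{i\tau^2\alpha}\psi,\qquad
w_\pm=e^{\mp i\tau(P+U(w))/2}w .
$$

Then $|w|^2-\rho_{\rm TF}=G^{-1}P$, and $\|w\|$ is constant in time. All remainders below involve finitely many derivatives of $\psi$ and $P$, and no power of $c_0$.

Consider $w_-(t+\tau)-Rw_+(t)$, first with $\psi$ in place of $w$, and put $W=P+U(\psi)$. The coefficients of $\tau$ and $\tau^2$ are

$$
\psi_t+i(A+W)\psi,\qquad\tfrac12\big(\psi_{tt}+i(W\psi)_t+A(A+W)\psi\big).
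$$

Both vanish by (3). Since $w-\psi$ is $\tau^2$ times a smooth function, restoring $w$ changes the expression by $O(\tau^3)$. Hence $w_-(t+\tau)-Rw_+(t)=O(\tau^3)$.

By (2), the density defect is

$$
D_\alpha=|w(t+\tau)|^2-|w(t)|^2+\int_0^\tau\operatorname{div}J\big(e^{-isA}w_+(t)\big)\,ds .
$$

It has zero mean and is $O(\tau^3)$. Thus $D_0=\tau^3f+O(\tau^4)$, with $f$ smooth and of zero mean. The phase $\tau^2\alpha$ changes the current in the integral by $\tau^2\rho\nabla\alpha+O(\tau^3)$. Choosing $\alpha$ as the mean-zero solution of $\operatorname{div}(\rho\nabla\alpha)=-f$ gives $D_\alpha=O(\tau^4)$.

Let $u^n$ be the samples of $w(t_n)$. Since $h\le\tau^{1/\sigma}$, all aliasing and quadrature errors are $O_*(\tau^6)$ when $m=m(\sigma)$ is large enough. Applying $G$ costs at most a factor $C\tau^{-2}$. ∎

In particular $u^n_\pm=\psi(t_n)+O_*(\tau)$.

### 4.3. The modulated energy

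Fix a time $t$. Define

$$
\nu=\frac{\operatorname{Im}(\psi^\dagger A\psi)}\rho=\frac{\varepsilon\,\partial_tP}{2\rho},\qquad a=A\psi-i\nu\psi,\qquad
Z=\frac{a\psi^\dagger+\psi a^\dagger}\rho-\frac{\psi^\dagger a}{\rho^2}\,\psi\psi^\dagger .
$$

Since $\psi^\dagger a$ is real, $Z$ is a smooth Hermitian matrix field, and $(A-Z)\psi=i\nu\psi$.

Decompose a perturbation as $\eta=i\theta\psi+\zeta$ with $\theta=\operatorname{Im}(\psi^\dagger\eta)/\rho$, so that $\operatorname{Im}(\psi^\dagger\zeta)=0$. Put $\bar\theta=\langle1,\theta\rangle$ and

$$
Q_t(\eta)=\langle\eta,(A-Z)\eta\rangle+M\big(\|\zeta\|^2+\bar\theta^{\,2}\big).
$$

The linearization of $\partial_t\rho$ is

$$
\mathcal L\eta=2\operatorname{Im}(\psi^\dagger A\eta+\eta^\dagger A\psi)
=2\operatorname{Im}\psi^\dagger(A-Z)\eta+2\nu\operatorname{Re}\psi^\dagger\eta. \tag{9}
$$

**Lemma 2.** *There are $M,c>0$, depending only on $\gamma$, $L$, $\beta$, $\|\psi\|_{C^2_x}$ and $\min\rho$, such that in the continuum*

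$$
Q_t(\eta)-\frac1{4\beta}\|\mathcal L\eta\|_{-1}^2\ge c\|\eta\|_1^2 .
$$

*Proof.* We have

$$
(A-Z)(\theta\psi)=i\nu\theta\psi-\tfrac12(\Delta\theta)\psi-\nabla\theta\cdot\nabla\psi-i\sum_j\gamma_j(\partial_j\theta)\Sigma_j\psi .
$$

Integration by parts gives $\langle\theta\psi,(A-Z)\theta\psi\rangle=\frac12\|\sqrt\rho\,\nabla\theta\|^2$. In the cross term with $\zeta$, the contribution of $\Delta\theta$ vanishes because $\operatorname{Im}\psi^\dagger\zeta=0$. Therefore

$$
\langle\eta,(A-Z)\eta\rangle\ge\tfrac12\|\sqrt\rho\,\nabla\theta\|^2+\tfrac12\|\nabla\zeta\|^2-C\|\zeta\|(\|\zeta\|_1+\|\theta\|_1).
$$

By (2), $\mathcal L\eta=-\operatorname{div}\big(\rho\nabla\theta+J'(\psi)\zeta\big)$. The only derivative of $\zeta$ in $J'(\psi)\zeta$ occurs in $\operatorname{Im}(\psi^\dagger\nabla\zeta)=-\operatorname{Im}((\nabla\psi)^\dagger\zeta)$. Thus $|J'(\psi)\zeta|\le C|\zeta|$, and

$$
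\frac1{4\beta}\|\mathcal L\eta\|_{-1}^2\le\tfrac38\|\sqrt\rho\,\nabla\theta\|^2+C\|\zeta\|^2 .
$$

Subtract, apply Young's inequality and $\|\theta\|_1\le C(\|\nabla\theta\|+|\bar\theta|)$, and take $M$ large. ∎

We fix this $M$. Let $Q^n$ be the grid version of $Q_{t_n}$, with the samples of $Z$ and with the operator $A$ replaced by

$$
S=\tau^{-1}\sin(\tau A).
$$

### 4.4. Propagation of the error

Define

$$
\eta^n_\pm=\mathcal N_{\pm\tau/2}\phi^n-u^n_\pm,\qquad r^n=|\phi^n|^2-|u^n|^2,\qquad q^n=Gr^n,
$$

$$
e_n=\|\eta^n_-\|_1+\|r^n\|_G+\tau^2,\qquad
\mathcal E_n=Q^n(\eta_+^n)+\tfrac12\langle r^n,Gr^{n+1}\rangle+\tau^4 .
$$

By (8), $\tau q^n=O_1(e_n)$. Conservation of the norm and Lemma 1 give $\langle1,r^n\rangle=O(\tau^4)$, so $\langle1,q^n\rangle=O(\tau^2)$. Below, $\psi$ and $A\psi$ denote samples at time $t_n$.

**Lemma 3.** *If $e_n\le\tau^{5/4}$, then*

$$
\eta_+^n=\eta_-^n-i\tau q^n\psi+O_1(\tau e_n), \tag{10}
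$$

$$
\eta_-^{n+1}=R\eta_+^n+O_1(\tau e_n), \tag{11}
$$

$$
r^{n+1}-r^n=2\operatorname{Re}\psi^\dagger(R-1)\eta_+^n+2\tau\operatorname{Im}\big((\eta_+^n)^\dagger A\psi\big)+O_{-1}(\tau^2e_n). \tag{12}
$$

*Consequently $\|\eta_+^n\|_1+e_{n+1}\le Ce_n$ and $e_n\le C(\|\eta^n_+\|_1+\|r^n\|_G+\tau^2)$.*

*Proof.* Put $y=u_-^n+\eta_-^n$. Then $\mathcal N_\tau y=e^{-i\tau q^n}\Phi(y)$, where

$$
\Phi(y)=\exp\big(-i\tau[G(|u^n|^2-\rho_{\rm TF})+U(y)]\big)y,\qquad\Phi(u_-^n)=u_+^n .
$$

The map $(\Phi(y)-y)/\tau$ is an everywhere convergent power series in $y$ and $\bar y$ with smooth, uniformly bounded coefficients. By (7), multiplication by $\eta_-^n$ or by $\tau q^n$ has norm at most $C\tau^{-1/4}e_n\le C\tau$ for $\|\cdot\|_1$. Hence

$$
\Phi(y)=u_+^n+\eta_-^n+O_1(\tau e_n),\qquad e^{-i\tau q^n}=1-i\tau q^n+O_1(\tau e_n).
$$

Multiplying these and using $u_+^n=\psi+O_*(\tau)$ gives (10). Equation (11) follows from Lemma 1 and $e_n\ge\tau^2$.

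The nonlinear step leaves densities unchanged. With $u=u_+^n$ and $\eta=\eta_+^n$, we therefore have exactly

$$
\begin{aligned}
r^{n+1}-r^n={}&2\operatorname{Re}\big[u^\dagger(R-1)\eta+((R-1)u)^\dagger\eta+((R-1)u)^\dagger(R-1)\eta\big]\\
&+\operatorname{Re}\big[((R+1)\eta)^\dagger(R-1)\eta\big]-D^n .
\end{aligned}
$$

Use $u=\psi+O_*(\tau)$, $[(R-1)u+i\tau A\psi]_1\le C\tau^2$ and $(R-1)\eta=O_{-1}(\tau e_n)$. The first line then has the form (12). In the second line, the quadratic term is $O_{-1}(\tau^{3/4}e_n^2)$ by (7), and $D^n=O_*(\tau^4)$. Both are $O_{-1}(\tau^2e_n)$.

The final assertions follow from (8) and (10)–(12). ∎

The argument for (10) also applies to half steps in either direction. It gives

$$
e_0\le C(\tau^2+\delta),\qquad\|\phi^n-u^n\|_1\le Ce_n, \tag{13}
$$

where $\delta=0$ for the initial value (5).

**Lemma 4.** *If $e_{n-1},e_n\le\tau^{5/4}$, then $|\mathcal E_n-\mathcal E_{n-1}|\le C\tau e_{n-1}^2$.*

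*Proof.* Write $e=e_{n-1}$, $q=q^n$, $\eta_\pm=\eta_\pm^n$ and $v=\eta_++\eta_-$. Then

$$
\mathcal E_n-\mathcal E_{n-1}=\big[Q^n(\eta_-)-Q^{n-1}(\eta_+^{n-1})\big]+\big[Q^n(\eta_+)-Q^n(\eta_-)\big]+\tfrac12\langle q,r^{n+1}-r^{n-1}\rangle .
$$

*First bracket.* Since $S$ commutes with $R$, (11) shows that the part containing $S$ is $O(\tau e^2)$. The other parts are forms of order zero, with smooth coefficients that change by $O(\tau)$ in one step. They are bounded for the pair of norms $\|\cdot\|_{-1}$, $\|\cdot\|_1$, and $\eta_--\eta_+^{n-1}=O_{-1}(\tau e)$. So the first bracket is $O(\tau e^2)$.

*Second bracket.* The increment $-i\tau q\psi$ in (10) leaves $\zeta$ unchanged and changes $\bar\theta$ by $-\tau\langle1,q\rangle=O(\tau^3)$. The terms containing $M$ therefore contribute $O(\tau e^2)$, and

$$
\begin{aligned}
Q^n(\eta_+)-Q^n(\eta_-)&=\operatorname{Re}\langle\eta_+-\eta_-,(S-Z)v\rangle+O(\tau e^2)\\
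&=-\tau\operatorname{Im}\langle q\psi,(S-Z)v\rangle+O(\tau e^2).
\end{aligned}\tag{14}
$$

*Density term.* In (12) at level $n-1$, substitute $\eta_+^{n-1}=R^{-1}\eta_-+O_1(\tau e)$ and $\psi(t_{n-1})=\psi+O_*(\tau)$. This gives

$$
r^n-r^{n-1}=2\operatorname{Re}\psi^\dagger(1-R^{-1})\eta_-+2\tau\operatorname{Im}(\eta_-^\dagger A\psi)+O_{-1}(\tau^2e).
$$

Add (12) at level $n$, and use $R^{\pm1}=\cos\tau A\mp i\tau S$ and $A\psi=Z\psi+i\nu\psi$. Pairing with $q=O_1(e/\tau)$ yields

$$
\begin{aligned}
\tfrac12\langle q,r^{n+1}-r^{n-1}\rangle={}&\tau\operatorname{Im}\langle q\psi,(S-Z)v\rangle+\tau\langle\nu q,\operatorname{Re}\psi^\dagger v\rangle\\
&+\operatorname{Re}\langle q\psi,(\cos\tau A-1)(\eta_+-\eta_-)\rangle+O(\tau e^2).
\end{aligned}\tag{15}
$$

The first term cancels the leading term of (14). The second is $O(\tau e^2)$, because $\|\nu q\|\le C\varepsilon\|q\|\le Ce$ by (8).

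In the third term insert (10). The increment $-i\tau q\psi$ contributes exactly zero, since $\cos\tau A-1$ is self-adjoint. The remainder contributes at most $C(e/\tau)\cdot\tau\cdot\tau e$. ∎

**Lemma 5.** *If $\tau$ is small and $e_n\le\tau^{5/4}$, then $c\,e_n^2\le\mathcal E_n\le Ce_n^2$.*

*Proof.* The upper bound follows from Lemma 3. For the lower bound, split $\eta_+^n=\eta_{\rm lo}+\eta_{\rm hi}$ at $|k|=h^{-1/2}$. Then $\|\eta_{\rm hi}\|\le Ch^{1/2}e_n$.

In the zero-order terms of $Q^n$ we may therefore drop $\eta_{\rm hi}$, at a cost $o(1)e_n^2$. For $\eta_{\rm lo}$, grid averages and norms agree with their continuum values to the same accuracy. Replacing $S$ by $A$ on $\eta_{\rm lo}$ costs $O(\tau^2h^{-2}e_n^2)=o(1)e_n^2$.

On the high modes, the eigenvalues of $A$ are $(\frac12+o(1))|k|^2$, and $\tau A\le\frac32+o(1)$ by (6). Since $\sin(3/2)/(3/2)>0.66$, we have $S\ge0.3|k|^2$ there. Hence

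$$
Q^n(\eta_+^n)\ge Q_{t_n}(\eta_{\rm lo})+0.3\|\nabla\eta_{\rm hi}\|^2-o(1)e_n^2 .
$$

Next use (12). Its low-frequency part is $\tau\mathcal L\eta_{\rm lo}$ up to $o(\tau)e_n$. For the high-frequency part, the last inequality of (7) gives

$$
2\|\psi^\dagger(R-1)\eta_{\rm hi}\|_{-1}\le\tau\sqrt\beta\,\|\nabla\eta_{\rm hi}\|+o(\tau)e_n .
$$

By (8), it follows that

$$
\tfrac18\|r^{n+1}-r^n\|_G^2\le\frac1{4\beta}\|\mathcal L\eta_{\rm lo}\|_{-1}^2+\tfrac14\|\nabla\eta_{\rm hi}\|^2+o(1)e_n^2. \tag{16}
$$

Now $\frac12\langle r^n,Gr^{n+1}\rangle=\frac18\|r^{n+1}+r^n\|_G^2-\frac18\|r^{n+1}-r^n\|_G^2$. Lemma 2 and $0.3>\frac14$ give

$$
\mathcal E_n\ge c\|\eta_+^n\|_1^2+\tfrac18\|r^{n+1}+r^n\|_G^2+\tau^4-o(1)e_n^2 .
$$

By (16), $\|r^{n+1}-r^n\|_G\le C\|\eta_+^n\|_1+o(1)e_n$, so $\|r^n\|_G^2$ is controlled as well. The last assertion of Lemma 3 completes the proof. ∎

### 4.5. Proof of Theorem 1

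By (13), $e_0\le\tau^{5/4}$ for small $\tau$. Suppose that $e_j\le\tau^{5/4}$ for $j\le n$ and that $t_{n+1}\le T$. Lemmas 4 and 5 give $\mathcal E_j\le(1+C\tau)\mathcal E_{j-1}$ for $1\le j\le n$. Hence

$$
e_{n+1}\le Ce_n\le C'e^{CT}(\tau^2+\delta).
$$

This is below $\tau^{5/4}$ for $\tau\le\tau_0$, which closes the induction. The theorem follows from (13), Lemma 1 and $\tau q^n=O_1(e_n)$. ∎

## 5. Existence of slow solutions

We prove Theorem 2, first for $\varepsilon>0$. Put $\ell=m+4$.

### 5.1. Initial data

The pressure enters $\partial_tJ$ only through the term $-\rho\nabla P$. Differentiating (2) in time therefore shows that $P_j=\partial_t^jP(0)$ satisfies

$$
\varepsilon P_1=-\operatorname{div}J(\psi(0)),\qquad
\varepsilon P_{j+2}=\operatorname{div}\big(\rho(0)\nabla P_j+\mathcal K_j(\psi(0),P_0,\dots,P_{j-1})\big). \tag{17}
$$

Here the $\mathcal K_j$ are differential polynomials independent of $\varepsilon$. We seek

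$$
\psi(0)=(1+\varepsilon p_0/\rho_{\rm TF})^{1/2}e^{i\varepsilon\theta}\chi .
$$

By (2), the first equation of (17), with $p_1$ in place of $P_1$, reads

$$
p_1=-\operatorname{div}\big(\rho_{\rm TF}\nabla\theta+p_0J(\chi)/\rho_{\rm TF}+\varepsilon p_0\nabla\theta\big).
$$

Impose also the other equations for $0\le j\le\ell$, with $p_j$ in place of $P_j$ and $p_{\ell+1}=p_{\ell+2}=0$. Solve this system in formal power series in $\varepsilon$ with mean-zero coefficients. At each order, the coefficients of $p_0,\dots,p_\ell,\theta$ are found in turn by inverting $\operatorname{div}(\rho_{\rm TF}\nabla\,\cdot)$ on a mean-zero function.

Truncation after order $\varepsilon^\ell$ leaves residuals $O(\varepsilon^{\ell+1})$ in every $C^k$. For the resulting $\psi(0)$ we have $P_0=p_0$, and induction in (17) gives $P_j-p_j=O(\varepsilon^{\ell+1-j})$ for $j\le\ell$. Thus $\partial_t^jP(0)$ and $\partial_t^j\psi(0)$, $j\le\ell$, are bounded in every $C^k$, uniformly in $\varepsilon$.

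### 5.2. Uniform bounds

For fixed $\varepsilon$, a smooth solution exists as long as its $H^2$ norm stays bounded. Give $\partial_t^j\partial_x^\alpha\psi$ the weight $2j+|\alpha|$, and $\partial_t^j\partial_x^\alpha P$ the weight $2j+|\alpha|+2$. Let $X_w$ be the sum of the $L^2$ norms of all these quantities of weight at most $w$. Put

$$
\eta=\partial_t^\ell\psi,\qquad q=\partial_t^\ell P,\qquad X=X_{2\ell+1}+\varepsilon^{1/2}\|q\| .
$$

We have $X(0)\le K_0$ uniformly in $\varepsilon$. Suppose that $X\le K$ on $[0,t]$. If $t$ is small in terms of $K$, integration in time gives $X_{2\ell-1}\le K_0+1$. For small $\varepsilon$ we then have $\frac12\min\rho_{\rm TF}\le\rho\le\beta$.

Below, $C$ depends on $K_0$ but not on $K$, while $C_K$ may depend on $K$. In a product of total weight at most $2\ell+3$, every factor except the heaviest has weight at most $\ell+1\le2\ell-3$. Such factors are bounded in $L^\infty$ by $C$.

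*Elliptic estimate.* Write $A_1=A+\frac12\Delta$. Equation (3) and $\Delta\rho=2\operatorname{Re}\psi^\dagger\Delta\psi+2|\nabla\psi|^2$ give

$$
\begin{aligned}
(4\rho-\varepsilon\Delta)P&=\Delta\rho_{\rm TF}-2|\nabla\psi|^2+4\operatorname{Re}\psi^\dagger(i\partial_t\psi-A_1\psi-U\psi),\\
\Delta\psi&=2(A_1\psi+P\psi+U\psi-i\partial_t\psi).
\end{aligned}
$$

Let $w\in\{2\ell,2\ell+1\}$ and $\partial=\partial_t^j\partial_x^\alpha$ with $2j+|\alpha|=w-2$. Apply $\partial$ to both equations and test the first with $\partial P$. This yields

$$
\|\partial P\|+\|\Delta\partial\psi\|\le C(\|\partial\partial_t\psi\|+1+X_{w-1}).
$$

Downward induction on $j$, first for $w=2\ell$ and then for $w=2\ell+1$, gives

$$
X\le C\big(1+\|\eta\|_1+\varepsilon^{1/2}\|q\|\big). \tag{18}
$$

*Energy estimate.* Differentiating (3) and (2) $\ell$ times in $t$ gives

$$
i\partial_t\eta=A\eta+q\psi+f,\qquad\varepsilon\,\partial_tq=\mathcal L\eta-\operatorname{div}b .
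$$

The vector $b$ collects the terms of $\partial_t^\ell J$ in which both factors carry a time derivative. Counting weights, we find $\|b\|\le C$ and $\|f\|_1+\|\partial_tb\|\le C_K$.

Differentiate $Q_t(\eta)$ in time. The term $-iA\eta$ does not change $\langle\eta,A\eta\rangle$. Its contribution to the zero-order terms is at most $C_K$, as are the contributions of $f$ and of the time dependence of the coefficients. The term $-iq\psi$ changes neither $\zeta$ nor $\bar\theta$, since $\langle1,q\rangle=0$. By (9), it contributes

$$
-\langle q,\mathcal L\eta\rangle+2\langle\nu q,\operatorname{Re}\psi^\dagger\eta\rangle,
$$

and $\|\nu q\|\le C\varepsilon\|q\|\le C_K$. Therefore

$$
\frac d{dt}\Big(Q_t(\eta)+\frac\varepsilon2\|q\|^2\Big)=\langle\nabla q,b\rangle+O(C_K).
$$

Integrate the last pairing by parts in time, using $q=\partial_t(\partial_t^{\ell-1}P)$ and $\|\nabla\partial_t^{\ell-1}P\|\le CX$. Lemma 2 and (18) then give

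$$
X(t)^2\le C\big(1+X(t)+C_Kt\big).
$$

For $t\le1/C_K$ this implies $X(t)\le K_1$, with $K_1$ independent of $K$. Taking $K=2\max(K_0,K_1)$, a continuity argument gives a common existence time $T$ and a uniform bound on $X$.

Sobolev embedding yields (H$_{m+1}$). The case $\varepsilon=0$ follows by passing to a subsequence with the Arzelà-Ascoli theorem. ∎

## 6. Summary

Screening the density interaction turns the split-step Fourier method for SO-coupled spin-1 condensates into an explicit symplectic scheme with $H^1$ error $O(\tau^2)$, uniformly in $c_0$ up to the incompressible limit. The scheme of [5] is of first order. Both it and the higher-order unscreened splittings need a number of stages growing at least like $\sqrt{c_0}$ to remain stable up to that coupling.

The uniform bound applies to slow solutions without vacuum, which exist for a uniform time for every smooth spin texture. It does not cover vortices with empty cores, the edge of a harmonically trapped cloud, or fast sound waves. For fixed $c_0$ and very small tolerances, the higher-order methods remain cheaper. Uniform accuracy of higher order, and the treatment of a Thomas-Fermi edge, are left open.

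## References

[1] T.-L. Ho, Phys. Rev. Lett. 81 (1998) 742; T. Ohmi, K. Machida, J. Phys. Soc. Jpn. 67 (1998) 1822.

[2] A. Lamacraft, Phys. Rev. A 77 (2008) 063622.

[3] Y.-J. Lin, K. Jiménez-García, I.B. Spielman, Nature 471 (2011) 83; D.L. Campbell et al., Nat. Commun. 7 (2016) 10897.

[4] J.L. Ville et al., Phys. Rev. Lett. 121 (2018) 145301.

[5] P. Kaur, A. Roy, S. Gautam, arXiv:2002.04365.

[6] L.M. Symes, R.I. McLachlan, P.B. Blakie, Phys. Rev. E 93 (2016) 053309.

[7] X. Chen, Y. Yuan, Y. Zhang, Commun. Comput. Phys. 39 (2026) 119.

[8] X. Liu, Z. Xie, Y. Yuan, Y. Zhang, X. Zhao, arXiv:2603.25282.

[9] M. Thalhammer, G. Thalhammer-Thurner, arXiv:2601.19838.

[10] J. Frank, S. Reich, A. Staniforth, A. White, N. Wood, Atmos. Sci. Lett. 6 (2005) 97.

[11] S. Jin, arXiv:2112.05920; for capillary fluids see J. Giesselmann, arXiv:1308.6177.

[12] Y. Brenier, Comm. Partial Differential Equations 25 (2000) 737.

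[13] S. Klainerman, A. Majda, Comm. Pure Appl. Math. 34 (1981) 481; G. Browning, H.-O. Kreiss, SIAM J. Appl. Math. 42 (1982) 704.

[14] A. Chern, F. Knöppel, U. Pinkall, P. Schröder, S. Weißmann, ACM Trans. Graph. 35 (2016) 77; for local well-posedness in two dimensions see J. Kim, arXiv:2610.24933.

[15] J.A.C. Weideman, B.M. Herbst, SIAM J. Numer. Anal. 23 (1986) 485.

[16] S. Blanes, F. Casas, A. Murua, Found. Comput. Math. 8 (2008) 357.
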